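\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Matrices of constant co-rank two of sizes 22 and 26]{Skew-symmetric matrices of constant co-rank two of sizes 22 and 26}
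\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there exist $4$-dimensional linear spaces of skew-symmetric matrices of constant co-rank $2$ of sizes $22\times22$ and $26\times26$. The sizes known before were $10$ and $14$. This determines the maximal dimension of a space of skew-symmetric matrices of constant co-rank $2$ for every rank below $32$. We also show that, for an arbitrary kernel bundle, the existence criterion of Boralevi, Faenzi and Mezzetti can be tested on a single plane.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n$. After a choice of bases, a $d$-dimensional subspace of $\wedge^2V$ becomes a skew-symmetric $n\times n$ matrix $A$ of linear forms on $\PP^{d-1}$. It has \emph{constant rank} $r$ if its rank is $r$ at each point of $\PP^{d-1}$. We write $l(r,n)$ for the largest $d$ for which such a matrix exists. Since the kernel and the cokernel of $A$ are vector bundles, the study of $l(r,n)$ is tied to that of bundles of small rank on projective spaces; see \cite{Wes87,IL,Mez} for the background.

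This paper is about co-rank two, that is $n=r+2$, with $r\ge2$ even. Spaces of dimension $3$ always exist. For symmetric matrices of even rank nothing larger is possible, by a theorem of Ilic and Landsberg \cite{IL}. In the skew-symmetric case one has $l(4,6)=l(6,8)=3$, see \cite{MM,FM}, but Westwick \cite{Wes96} found a space of dimension $4$ with $r=8$. For $d=4$, Chern classes force $r\equiv0$ or $8$ modulo $12$, and we call these ranks \emph{admissible}. If $r=4m$, the matrix fits into an exact sequence:
\begin{equation}\label{seq}
0\to E(-m-2)\to\OO_{\PP^3}(-2)^{r+2}\xrightarrow{A}\OO_{\PP^3}(-1)^{r+2}\to E(m-1)\to0,
\end{equation}
where $E$ is a rank $2$ bundle with $c_1(E)=0$ and $c_2(E)=m(m+1)/3$, see \cite[Section 2]{BFM}.

The closest work to ours is that of Boralevi, Faenzi and Mezzetti \cite{BFM}. Their main theorem characterises the classes $\beta\in\Ext^2(E(m-1),E(-m-2))$ that come from a sequence \eqref{seq}. Applying it to instantons of charge $2$ and $4$, they obtained families of examples for $r=8$ and $r=12$. Their method was made algorithmic in \cite{BFL}. For the next admissible ranks, $20$ and $24$, they observed that the group in which $\beta$ lives is expected to be zero, and these cases were left open. Mezzetti's survey \cite{Mez} asks whether there is any example besides those given by instantons of charge $2$ and $4$.

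We answer this question affirmatively. Our results are the following.
\begin{enumerate}
\item There exist $4$-dimensional spaces of skew-symmetric matrices of size $22$ and constant rank $20$, and of size $26$ and constant rank $24$, see Theorem \ref{main}. They depend on at least $61$ and $49$ moduli respectively, see Corollary \ref{moduli}.
\item For even $r<32$ we have $l(r,r+2)=4$ if $r\in\{8,12,20,24\}$, and $l(r,r+2)=3$ otherwise, see Corollary \ref{values}.
\item Of the two sets of conditions in the main theorem of \cite{BFM}, the second follows from the first for every bundle $E$. This was proved in \cite{BFM} for general instantons. The first can in turn be tested on one plane, see Theorem \ref{criterion}.
\end{enumerate}
The ranks $8,12,20,24$ are exactly the admissible ones for which the expected number of moduli is non-negative. We do not decide whether examples exist for admissible $r\ge32$, see Remark \ref{open}.

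To construct the examples we work with the matrix rather than with the bundle. We extend to larger sizes the pattern of non-zero entries of Westwick's example. Matrices with this pattern have a $\C^*$-symmetry, thanks to which constant rank amounts to the vanishing of the Pfaffian and the non-vanishing of the coefficients. To solve the resulting equations we let the coefficients degenerate. The limit system can be solved by hand, and its solutions are given by roots of unity of order $7$ for size $22$, and of order $9$ for size $26$. They are isolated, so they deform to solutions of the original problem. No computer calculation is used.

Section \ref{general} recalls the criterion of \cite{BFM} and sharpens it. Section \ref{construction} contains the statement of the main theorem and the part of the proof that is common to both sizes. The proof is completed in Sections \ref{twenty} and \ref{twentyfour}, and its consequences are drawn in Section \ref{consequences}.

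\section{General set-up and a criterion on one plane}\label{general}

\subsection{General set-up}

The base field is $\C$. In this section $r=4m$ is an admissible rank, $E$ is a rank $2$ bundle on $\PP^3$ with:
\[
c_1(E)=0,\qquad c_2(E)=k:=\frac{m(m+1)}3,
\]
and $\beta$ is an element of $\Ext^2(E(m-1),E(-m-2))$. As $\wedge^2E$ is trivial, this group equals $\HH^2(S^2E(-2m-1))$. Riemann--Roch gives:
\begin{equation}\label{RR}
\chi(E(m-1))=\chi(E(-m-2))=k.
\end{equation}
Cup product with $\beta$ defines maps $\mu^p_t:\HH^p(E(m-1+t))\to\HH^{p+2}(E(-m-2+t))$. The two sets of conditions of \cite{BFM} are:
\begin{itemize}
\item[$(\star)$] $\mu^p_0$ is bijective for all $p\in\Z$;
\item[$(\star\star)$] $\mu_1^0$ is surjective, $\mu_1^1$ is bijective, and $\HH^2(E(m))=\HH^3(E(m))=\HH^0(E(-m-1))=0$.
\end{itemize}
The main theorem of \cite[Section 3]{BFM} says that $E$ fits into a sequence \eqref{seq} with $A$ skew-symmetric if and only if some $\beta$ satisfies both $(\star)$ and $(\star\star)$. From its proof we use the following fact: the middle map of any exact sequence of the form \eqref{seq} is skew-symmetric in suitable bases \cite[Section 3, Claim 3]{BFM}.

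As in \cite{BFM}, we attach to $\beta$ the object $\cC$ of the derived category defined by the triangle:
\begin{equation}\label{triangle}
E(-m-2)[1]\to\cC\to E(m-1)\xrightarrow{\beta}E(-m-2)[2].
\end{equation}
Condition $(\star)$ means that $\HH^\bullet(\cC)=0$. The transpose of $\beta$ is $\pm\beta$, so $R\cH om(\cC,\OO_{\PP^3}(-3))\simeq\cC[-1]$, and Serre duality reads:
\begin{equation}\label{serre}
\HH^i(\cC(-1))^*\simeq\HH^{2-i}(\cC).
\end{equation}
A subscript will denote the (derived) restriction to a linear subspace.

\begin{lem}\label{linear}
Let $\Lambda\subseteq\PP^3$ be a linear subspace of dimension $\delta\in\{2,3\}$. If $\HH^\bullet(\cC_\Lambda(-j))=0$ for $0\le j\le\delta-2$, then $\cC_\Lambda$ is isomorphic to a complex $\OO_\Lambda(-2)^{r+2}\to\OO_\Lambda(-1)^{r+2}$ placed in degrees $-1$ and $0$.
\end{lem}

\begin{proof}
By Beilinson's theorem \cite{Bei}, the exceptional collection $\OO_\Lambda(-2),\dots,\OO_\Lambda(\delta-2)$ is full. The hypothesis thus says that $\cC_\Lambda$ lies in the subcategory generated by $\OO_\Lambda(-2)$ and $\OO_\Lambda(-1)$. There are no higher extensions between these two sheaves. Hence $\cC_\Lambda$ is a direct sum of complexes $f_i:\OO_\Lambda(-2)^{a_i}\to\OO_\Lambda(-1)^{b_i}$, placed in degrees $i-1$ and $i$.

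The kernel of $f_i$ is a direct summand of $\cH^{i-1}(\cC_\Lambda)$, and its cokernel is a direct summand of $\cH^i(\cC_\Lambda)$. The only non-zero cohomology sheaves are $\cH^{-1}=E_\Lambda(-m-2)$ and $\cH^0=E_\Lambda(m-1)$. They are indecomposable, because $c_1(E)=0$ and $c_2(E)>0$. For degree reasons the first is not a quotient of a sum of copies of $\OO_\Lambda(-1)$, and the second is not a subsheaf of a sum of copies of $\OO_\Lambda(-2)$. So $f_i$ has zero kernel and cokernel for $i\ne0$. Comparing ranks and first Chern classes gives $a_0=b_0=4m+2$.
\end{proof}

\subsection{One plane is enough}

For a plane $H\subset\PP^3$, the class $\beta$ induces a symmetric bilinear form:
\[
\beta_H:S^2\HH^0(E_H(m-1))\to\HH^2(\OO_H(-3))\simeq\C.
\]

\begin{thm}\label{criterion}
The following are equivalent.
\begin{enumerate}[i)]
\item The class $\beta$ comes from an exact sequence \eqref{seq} with $A$ skew-symmetric.
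\item Condition $(\star)$ holds.
\item For some plane $H$, we have $\HH^1(E_H(m-1))=0$ and $\beta_H$ is non-degenerate.
\end{enumerate}
If they hold, then \textup{iii)} holds for every plane.
\end{thm}

\begin{proof}
By \eqref{triangle} and Serre duality on $H$, we have $\HH^\bullet(\cC_H)=0$ if and only if $\beta_H$ is non-degenerate and $\HH^1(E_H(m-1))=\HH^2(E_H(m-1))=0$. Since $\OO_H(-1)$ and $\OO_H(-2)$ have no cohomology, i) implies iii) for every plane.

If ii) holds, then $\HH^\bullet(\cC(-1))=0$ by \eqref{serre}. Lemma \ref{linear} gives a sequence \eqref{seq} with class $\beta$, and its middle map can be taken skew-symmetric by the fact recalled above. So ii) implies i).

Now assume iii). We first check that $\HH^2(E_H(m-1))=0$. Otherwise $E_H(-m-2)$ has a non-zero section. Taking the largest $j\ge m+2$ with $\HH^0(E_H(-j))\ne0$, we get:
\[
0\to\OO_H(j)\to E_H\to\II_Z(-j)\to0,
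\]
with $Z$ finite of length $k+j^2>0$. Then $\HH^1(E_H(m-1))\simeq\HH^1(\II_Z(m-1-j))\ne0$, a contradiction.

Therefore $\HH^\bullet(\cC_H)=0$, and an equation of $H$ induces isomorphisms $\HH^i(\cC(-1))\to\HH^i(\cC)$. Let $d_i$ be the common dimension of these two spaces. By \eqref{serre} we have $d_i=d_{2-i}$.

By Lemma \ref{linear}, $E_H(m)$ is globally generated. So, if $L\subset H$ is a line, $\HH^1(E_L(t))=0$ for $t\ge m-1$. Let $H'$ be any plane containing $L$. The maps $\HH^2(E_{H'}(t-1))\to\HH^2(E_{H'}(t))$ are injective for $t\ge m-1$, whence $\HH^2(E_{H'}(m-1))=0$. It follows that $\HH^i(\cC_{H'})=0$ for $i\ge2$. Thus for $i\ge2$ every non-zero linear form vanishing on $L$ induces a surjection $\HH^i(\cC(-1))\to\HH^i(\cC)$. A pencil of square matrices of positive size has a singular member, so $d_i=0$ for $i\ge2$, and then also for $i\le0$. Finally $\chi(\cC)=0$ by \eqref{RR}, so $d_1=0$. This proves ii).
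\end{proof}

In particular, given $E$ and a plane with $\HH^1(E_H(m-1))=0$, the classes $\beta$ that give a matrix are those at which one symmetric determinant, of size $\chi(E_H(m-1))=2k$, does not vanish.

\section{Main construction}\label{construction}

Our main result is the following.

\begin{thm}\label{main}
For $r=20$ and for $r=24$ there exists a skew-symmetric matrix of linear forms in $4$ variables, of size $r+2$ and constant rank $r$.
\end{thm}

In this section we reduce it to a polynomial identity, and we set up the degeneration that will be used to solve that identity.

\subsection{Band matrices}

Let $N\ge5$ be odd, and let $\gamma_1,\dots,\gamma_{N-2},\kappa$ be complex numbers, which we call the \emph{coefficients}. Let $B$ be the $N\times N$ matrix with:
\[
B_{i,i+2}=\gamma_ix_0,\qquad B_{i,i+1}=x_1,\qquad B_{i+1,i}=x_2,\qquad B_{i+2,i}=\gamma_ix_3,
\]
and all other entries zero. Let $\Omega$ be the $N\times N$ matrix whose only non-zero entries are $\Omega_{N-1,N}=1$ and $\Omega_{N,N-1}=-1$. We consider the skew-symmetric matrix of size $2N$:
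\begin{equation}\label{band}
A=\begin{pmatrix}x_0\Omega&B\\-B^{\intercal}&-\kappa x_3\Omega\end{pmatrix}.
\end{equation}
For $N=5$, reversing the order of the last five rows and columns, one finds the pattern of Westwick's matrix \cite[page 168]{Wes96}.

\begin{prop}\label{constant}
If all the coefficients are non-zero and $\Pf(A)$ vanishes identically, then $A$ has constant rank $2N-2$.
\end{prop}

\begin{proof}
Let $\theta\in\C^*$. For $1\le i\le N$, multiply the row and the column of index $i$ by $\theta^{2N+1-2i}$, and those of index $N+i$ by the inverse of this number. This has the same effect on $A$ as the substitution:
\[
(x_0,x_1,x_2,x_3)\mapsto(\theta^4x_0,\theta^2x_1,\theta^{-2}x_2,\theta^{-4}x_3).
\]
So the closed subset of $\PP^3$ where $A$ has rank less than $2N-2$ is invariant under this action of $\C^*$. If it were non-empty, it would contain a fixed point, that is, a coordinate point. But at each coordinate point $A$ has exactly $2N-2$ non-zero entries, lying in distinct rows and distinct columns. Hence the rank is at least $2N-2$ everywhere. It is even, and it is less than $2N$ because $\Pf(A)=0$.
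\end{proof}

\subsection{Computing the Pfaffian}

Let $D_j$ be the leading principal minor of $B$ of size $j$, with $D_0=1$. A term of $\Pf(A)$ involves either both diagonal blocks of \eqref{band} or neither of them. Hence:
\begin{equation}\label{pf}
\Pf(A)=\pm(D_N+\kappa x_0x_3D_{N-2}).
\end{equation}
The relative sign does not depend on the entries of $B$, and is found by replacing $B$ with the identity matrix. We put:
\[
z=-x_1x_2,\qquad P=x_0x_3,\qquad U=x_0x_2^2+x_1^2x_3,\qquad \rho_j=\gamma_{j-1}\gamma_j.
\]

\begin{lem}\label{recurrence}
The minor $D_j$ is a polynomial in $z,P,U$, homogeneous of degree $j$ for the weights $2,2,3$. After setting $P=1$, it is computed by the recurrence:
\begin{equation}\label{rec}
\begin{aligned}
J_j&=D_{j-1}+\rho_{j-1}J_{j-2},\\
D_{j+1}&=z(D_{j-1}+2\rho_{j-1}J_{j-2})+\gamma_{j-1}UJ_{j-1}+\rho_{j-1}^2D_{j-3},
\end{aligned}
\end{equation}
for $1\le j\le N-1$. Here $D_0=1$, $D_1=0$, $J_0=0$, and terms with a negative index are zero.
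\end{lem}

\begin{proof}
This is a standard transfer-matrix argument, cf.\ \cite[Section 4.7]{Sta}. The permutations $\sigma$ that contribute to $D_j$ have no fixed point and move each index by at most $2$. Cut $\{1,\dots,j\}$ into the shortest possible consecutive $\sigma$-invariant intervals, and let $I=\{i,\dots,i+\ell-1\}$ be one of them. Each gap between two consecutive elements of $I$ is crossed by the same number of arrows $\nu\to\sigma(\nu)$ in both directions, and this number is $1$ or $2$.

If it is $2$ for some gap, then $\ell=4$ and $\sigma$ acts on $I$ as $(i,i+2)(i+1,i+3)$. Otherwise the increasing arrows form a path between the two ends of $I$, and so do the decreasing ones. Each interior point of $I$ lies on exactly one of the two paths. Two consecutive interior points lie on different paths, since no arrow has length $3$. Thus $\sigma$ is a cycle on $I$, with one possibility if $\ell=2$ and two if $\ell\ge3$.

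Write $\Gamma=\gamma_i\cdots\gamma_{i+\ell-3}$. Taking signs into account, the cycles on $I$ contribute:
\[
z\quad(\ell=2),\qquad 2\Gamma zP^{(\ell-2)/2}\quad(\ell\ge4\text{ even}),\qquad \Gamma UP^{(\ell-3)/2}\quad(\ell\text{ odd}).
\]
For $\ell=4$ the product of two transpositions contributes a further $\Gamma^2P^2$. This proves the first assertion. Now set $P=1$ and define:
\[
J_j=\sum_{1\le i\le j,\ i\equiv j\bmod 2}\gamma_i\cdots\gamma_{j-1}\,D_{i-1}.
\]
The first relation in \eqref{rec} is clear. Sorting the terms of $D_{j+1}$ according to the last interval gives $D_{j+1}=z(2J_j-D_{j-1})+\gamma_{j-1}UJ_{j-1}+\rho_{j-1}^2D_{j-3}$, which is the second.
\end{proof}

From now on $P=1$, and we regard $D_j$ and $J_j$ as elements of $\C[z,U]$. By homogeneity, \eqref{pf} and Proposition \ref{constant}, Theorem \ref{main} will follow if for $N=11$ and $N=13$ we find \emph{non-zero} coefficients such that:
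\[
\cP_N:=D_N+\kappa D_{N-2}=0.
\]

It is convenient to unwind the last steps of the recurrence. Put:
\begin{equation}\label{tailnotation}
e=\rho_{N-2},\qquad\rho=\rho_{N-4},\qquad G=(z+e)^2+\kappa z,\qquad\xi=z+e+\kappa.
\end{equation}
Apply \eqref{rec} to $D_N$, $D_{N-2}$, $J_{N-2}$ and $J_{N-3}$, and use $\gamma_{N-2}\rho_{N-3}=\gamma_{N-4}e$. The result is:
\begin{equation}\label{tail}
\cP_N=GD_{N-4}+2\rho z\xi J_{N-5}+\rho^2(z+\kappa)D_{N-6}
+U\big(\gamma_{N-4}\,\xi J_{N-4}+\gamma_{N-2}D_{N-3}\big).
\end{equation}

\begin{rem}\label{small}
The two sizes known before are easily recovered. For $N=5$ we have:
\[
\cP_5=U\big((\gamma_1+\gamma_3)z+\gamma_1\gamma_2\gamma_3+\kappa\gamma_1\big),
\]
which vanishes for $(\gamma_i)=(1,1,-1)$ and $\kappa=1$. For $N=7$ take $(\gamma_i)=(2,1,-1,4,-1)$ and $\kappa=18$. Then \eqref{tail} reads:
\[
\cP_7=U\big(2(z+2)(z+8)-(z+14)(z+2)-(z+2)^2\big)=0.
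\]
So \eqref{band} is a $14\times14$ matrix of constant rank $12$ with integer coefficients.
\end{rem}

\subsection{A degeneration}

We introduce parameters $\ep,b,p,q,u,v$, with $b\notin\{0,-1,-4\}$, and we set:
\[
h=-1+\ep p,\qquad g=1+\ep q,\qquad a=1+\frac{\ep h}b,\qquad e=1+\ep u,\qquad\kappa=b+\ep v.
\]
For both sizes, the first six coefficients will be:
\begin{equation}\label{six}
(\gamma_1,\dots,\gamma_6)=\Big(\frac{\ep h}{ab},\ \frac{a^2b}{\ep h},\ \frac1a,\ ab,\ \frac1\ep,\ \ep g\Big).
\end{equation}
The remaining ones will be chosen so that $\rho_{N-2}=e$, in agreement with \eqref{tailnotation}. Besides $G$ and $\xi$, we need the following polynomials in $z$:
\begin{align*}
\eta&=z+a+b,&\alpha&=z(z+1+2h)+(h/b-q)(z+a)+abp,\\
\psi&=z+\ep p,&\pi&=(p+q)z+gp,\\
Q&=z\eta+g(z+a),&\lambda&=(G-Q)/\ep.
\end{align*}
The quadratic polynomials $G$ and $Q$ are monic, and they coincide for $\ep=0$. So $\lambda$ has degree at most $1$, and all the polynomials above depend regularly on the parameters, also at $\ep=0$.

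\begin{lem}\label{state}
With the coefficients \eqref{six} we have:
\begin{align*}
D_5&=(z+1)U,&J_6&=\psi U,&\ep D_7&=(Q+\ep\alpha)U,\\
D_6&=z\eta^2+\ep hU^2,&J_7&=\eta Q+\ep hU^2,&D_8&=Q^2+\ep^2\pi U^2.
\end{align*}
\end{lem}

\begin{proof}
From \eqref{six} we get:
\[
\rho_2=a,\quad\rho_4=b,\quad\rho_5=ab/\ep,\quad\rho_6=g,\qquad
\gamma_1+\gamma_3=1,\quad\gamma_1\gamma_4=\ep h,\quad\gamma_1\rho_5=h.
\]
The recurrence gives $J_1=1$, $J_2=0$, $D_2=z$, and then:
\[
J_3=z+a,\qquad D_3=J_4=\gamma_1U,\qquad D_4=(z+a)^2,\qquad J_5=(z+a)\eta.
\]
The formulas for $D_5,J_6,D_6,J_7$ follow directly. Next:
\[
\ep D_7=\big(\ep z(z+1+2h)+(z+a)\eta+abh\big)U,
\]
and $(z+a)\eta+abh-Q=(a-g)(z+a)+\ep abp$, which gives the formula for $D_7$. Finally $D_8=Q^2+\ep(hz+g\psi)U^2$, and $hz+g\psi=\ep\pi$.
\end{proof}

Write $b=-(1+\zeta)^2/\zeta$. Our restrictions on $b$ mean that $\zeta^2\ne1$ and $\zeta^3\ne1$.

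\begin{lem}\label{limit}
Let $\ep=0$. Then $h=-1$, $a=g=e=1$, $\psi=z$ and $\xi=\eta=z+1+b$. Moreover:
\begin{enumerate}[i)]
\item the roots of $Q$ are $\zeta$ and $\zeta^{-1}$, and at each of them:
\[
z\eta=-(z+1)\ne0,\qquad\alpha=\eta\pi-z^2/\eta;
\]
\item for fixed $b$, the four values of $\pi$ and $\lambda$ at $\zeta$ and $\zeta^{-1}$ can be prescribed arbitrarily, and they determine $(p,q,u,v)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\ep=0$ we have $Q=z\eta+z+1=(z+1)^2+bz$. This gives the roots and the first formula of i). At a root, $\eta\pi=-q(z+1)+bp$ and $-(z+1)/b=z/(z+1)$. Therefore:
\[
\alpha-\eta\pi=z(z-1)+\frac z{z+1}=\frac{z^3}{z+1}=-\frac{z^2}\eta.
\]
Part ii) holds because $\zeta\ne\zeta^{-1}$ and, for $\ep=0$:
\[
\pi=(p+q)z+p,\qquad\lambda=(2u+v+1/b-q)z+(2u+1/b-q).\qedhere
\]
\end{proof}

We shall meet polynomials in $z$ of the form $F=\sum_{i=0}^\ell\ep^iQ^{\ell-i}F_i$, where the $F_i$ depend regularly on the parameters. Divide $F_\ell$ by $Q$, keep the remainder, and add $\ep$ times the quotient to $F_{\ell-1}$. Continuing in this way down to $F_1$, we get the \emph{reduced form}:
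\[
F=\sum_{i=0}^\ell\ep^iQ^{\ell-i}\widetilde F_i,\qquad\deg\widetilde F_i\le1\ \text{ for } i\ge1.
\]
The $\widetilde F_i$ are still regular in the parameters, as $Q$ is monic. If $\deg F\le2\ell+\delta$ with $\delta\ge0$, then $\deg\widetilde F_0\le\delta$. For $\ep=0$ we have $\widetilde F_0=F_0$, while for $i\ge1$ the polynomial $\widetilde F_i$ is zero if and only if $F_i$ vanishes at $\zeta$ and $\zeta^{-1}$.

The passage from $\ep=0$ to $\ep\ne0$ rests on the following elementary fact.

\begin{lem}\label{krull}
Let $f_1,\dots,f_\nu$ be regular functions on an open subset of $\C^{\nu+1}$, and let $\ep$ be one of the coordinates. Every isolated solution of $\ep=f_1=\dots=f_\nu=0$ is a limit of solutions of $f_1=\dots=f_\nu=0$ with $\ep\ne0$.
\end{lem}

\begin{proof}
By Krull's theorem, an irreducible component of $\{f_1=\dots=f_\nu=0\}$ through the given point has positive dimension. It is not contained in $\{\ep=0\}$, since the point is isolated there.
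\end{proof}

\section{Matrices of rank twenty}\label{twenty}

\begin{proof}[Proof of Theorem \ref{main} for $r=20$]
Let $N=11$. We add two parameters $s,t$, and we complete \eqref{six} by:
\[
(\gamma_7,\gamma_8,\gamma_9)=\Big(s,\ \frac{\ep e}t,\ \frac t\ep\Big).
\]
Then $\rho_9=e$ and $\rho=\rho_7=\ep gs$. Insert Lemma \ref{state} and $G=Q+\ep\lambda$ into \eqref{tail}. We obtain:
\[
\ep\cP_{11}=UF+\ep^2U^3T,\qquad F=Q^2F_0+\ep QF_1+\ep^2F_2,
\]
where:
\begin{align*}
F_0&=1+t,\\
F_1&=\lambda+\alpha+s\xi\eta,\\
F_2&=\lambda\alpha+2gsz\xi\psi+\ep g^2s^2(z+\kappa)(z+1),\\
T&=sh\xi+t\pi.
\end{align*}
We have $\deg F\le4$ and $\deg T\le1$. So, passing to the reduced form of $F$, the system:
\begin{equation}\label{system11}
\widetilde F_0=\widetilde F_1=\widetilde F_2=T=0
\end{equation}
consists of $1+2+2+2=7$ scalar equations in the $8$ unknowns $\ep,b,p,q,u,v,s,t$.

\begin{claim}\label{claim11}
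For $\ep=0$ the system \eqref{system11} has a finite, non-empty set of solutions. All of them have $s\ne0$ and $t=-1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim11}]
We use Lemma \ref{limit}. The equation $F_0=0$ says that $t=-1$, and then $T=0$ says that $\pi=-s\eta$. At a root of $Q$ we thus have $\alpha=-s\eta^2-z^2/\eta$. The equation $F_1=0$ at that root becomes $\lambda=z^2/\eta$, and with this value:
\[
F_2=\lambda\alpha+2sz^2\eta=z^2\eta\Big(s-\frac{z^2}{\eta^3}\Big).
\]
By Lemma \ref{limit} ii), the conditions on $\pi$ and $\lambda$ have a unique solution $(p,q,u,v)$ for any $b$ and $s$. Since $z^2/\eta^3=-z^5/(z+1)^3$ at the roots of $Q$, the two equations that remain are:
\[
s=-\frac{\zeta^5}{(1+\zeta)^3},\qquad s=-\frac{\zeta^{-2}}{(1+\zeta)^3}.
\]
They are compatible if and only if $\zeta^7=1$. The primitive seventh roots of unity give three values of $b$, all allowed, and each determines a non-zero $s$.
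\end{proof}

By Lemma \ref{krull}, a solution given by Claim \ref{claim11} is a limit of solutions of \eqref{system11} with $\ep\ne0$. Close to the limit, the numbers $a,b,e,g,h,s,t,\kappa$ are non-zero. Hence $\gamma_1,\dots,\gamma_9,\kappa$ are defined and non-zero, and $\cP_{11}=0$. By Proposition \ref{constant}, the $22\times22$ matrix \eqref{band} has constant rank $20$.
\end{proof}

\section{Matrices of rank twenty-four}\label{twentyfour}

\begin{proof}[Proof of Theorem \ref{main} for $r=24$]
Let $N=13$. This time we add four parameters $s,t,w,y$, and we complete \eqref{six} by:
\[
(\gamma_7,\dots,\gamma_{11})=\Big(\frac s\ep,\ \ep^2w,\ \frac t\ep,\ \frac{\ep e}y,\ \frac y\ep\Big).
\]
Then $\rho_7=gs$, $\rho_8=\ep sw$, $\rho=\rho_9=\ep tw$ and $\rho_{11}=e$. Put:
\begin{align*}
\alpha_1&=\alpha+gs\psi,\\
\alpha_2&=z\alpha+2gsz\psi+g^2s^2(z+1),\\
\alpha_3&=w\alpha_1+z\pi+2swhz+\ep s^2w^2h.
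\end{align*}
Starting from Lemma \ref{state}, two more steps of \eqref{rec} give:
\begin{align*}
\ep J_8&=(Q+\ep\alpha_1)U,\\
\ep D_9&=\big((z+s\eta)Q+\ep\alpha_2\big)U+\ep shU^3,\\
J_9&=Q(Q+\ep sw\eta)+\ep^2(\pi+swh)U^2,\\
D_{10}&=z(Q+\ep sw\eta)^2+\ep(wQ+\ep\alpha_3)U^2.
\end{align*}
Inserting these into \eqref{tail}, we obtain:
\[
\ep\cP_{13}=UF+\ep U^3T,\qquad F=Q^2F_0+\ep QF_1+\ep^2F_2,\qquad T=QT_0+\ep T_1,
\]
where:
\begin{align*}
F_0&=(1+y)z+s\eta+t\xi,\\
F_1&=(z+s\eta)\lambda+\alpha_2+2twz\xi+stw\xi\eta+2swyz\eta,\\
F_2&=\lambda\alpha_2+2twz\xi\alpha_1+t^2w^2(z+\kappa)(Q+\ep\alpha)+s^2w^2yz\eta^2,\\
T_0&=sh+wy,\\
T_1&=sh\lambda+t\xi(\pi+swh)+y\alpha_3.
\end{align*}
We have $\deg F\le5$ and $\deg T\le2$. So, passing to the reduced forms of $F$ and $T$, the system:
\begin{equation}\label{system13}
\widetilde F_0=\widetilde F_1=\widetilde F_2=\widetilde T_0=\widetilde T_1=0
\end{equation}
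consists of $2+2+2+1+2=9$ scalar equations in the $10$ unknowns $\ep,b,p,q,u,v,s,t,w,y$.

\begin{claim}\label{claim13}
For $\ep=0$ the system \eqref{system13} has a finite, non-empty set of solutions. All of them have $y=-1$ and $t=w=-s\ne0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim13}]
We use Lemma \ref{limit} again. Since $b\ne-1$, the polynomials $z$ and $\eta$ are linearly independent. So $F_0=T_0=0$ is equivalent to $y=-1$ and $t=w=-s$. With these values, at a root of $Q$ we have:
\[
\alpha_1=\alpha+sz,\qquad\alpha_2=z(\alpha+2sz-s^2\eta),\qquad\alpha_3=-s\alpha+z(\pi+s^2),
\]
and therefore:
\begin{align*}
T_1&=s(\alpha-\lambda)-(z+s\eta)(\pi+s^2),\\
F_1&=(z+s\eta)\lambda+z\alpha+s(z+s\eta)(2z+s\eta),\\
F_2&=z\big(\lambda(\alpha+2sz-s^2\eta)+2s^2\eta(\alpha+sz)-s^4\eta^2\big).
\end{align*}
At this root put $\tau=z/\eta\ne0$, $\bar\lambda=\lambda/\eta$ and $\bar\alpha=\alpha/\eta=\pi-\tau^2$. The vanishing of the three expressions above reads:
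\begin{align}
\tau\bar\alpha+s\bar\lambda+(\tau+s)(\tau^2+s^2)&=0,\label{e1}\\
\tau\bar\alpha+(\tau+s)\bar\lambda+s(\tau+s)(2\tau+s)&=0,\label{e2}\\
\bar\lambda(\bar\alpha+2s\tau-s^2)+2s^2(\bar\alpha+s\tau)-s^4&=0.\label{e3}
\end{align}
The linear equations \eqref{e1} and \eqref{e2} have the unique solution:
\[
\bar\lambda=\tau^2-s\tau-2s^2,\qquad\tau\bar\alpha=s^3-2s\tau^2-\tau^3.
\]
By Lemma \ref{limit} ii), these conditions at the two roots have a unique solution $(p,q,u,v)$ for any $b$ and $s$. As $\bar\lambda+2s^2=\tau(\tau-s)$, the left-hand side of \eqref{e3} becomes:
\[
(\tau-s)(s^3-s^2\tau-\tau^3)-2s^3\tau+s^4=-\tau^2(\tau^2-s\tau+s^2).
\]
So it remains to require that $\tau^2-s\tau+s^2$ vanish at the two values of $\tau$, which are:
\[
\tau_+=-\frac{\zeta^2}{1+\zeta},\qquad\tau_-=-\frac{\zeta^{-1}}{1+\zeta}.
\]
These are distinct, because $\tau_+/\tau_-=\zeta^3\ne1$. The requirement is thus that $s=\tau_++\tau_-$ and $s^2=\tau_+\tau_-$. The two equations are compatible if and only if $(1+\zeta^3)^2=\zeta^3$, that is, if and only if $\zeta$ is a primitive ninth root of unity. This gives three values of $b$, all allowed, and each determines a non-zero $s$.
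\end{proof}

By Lemma \ref{krull}, a solution given by Claim \ref{claim13} is a limit of solutions of \eqref{system13} with $\ep\ne0$. Close to the limit, the numbers $a,b,e,g,h,s,t,w,y,\kappa$ are non-zero. Hence $\gamma_1,\dots,\gamma_{11},\kappa$ are defined and non-zero, and $\cP_{13}=0$. By Proposition \ref{constant}, the $26\times26$ matrix \eqref{band} has constant rank $24$.
\end{proof}

\section{Consequences and the remaining ranks}\label{consequences}

\begin{cor}\label{values}
Let $r$ be even, with $2\le r<32$. Then $l(r,r+2)=4$ if $r\in\{8,12,20,24\}$, and $l(r,r+2)=3$ otherwise.
\end{cor}

\begin{proof}
There is a $3$-dimensional space of skew-symmetric matrices of size $r+1$ and constant rank $r$, see \cite[2.13]{IL}. Adding a zero row and column gives $l(r,r+2)\ge3$, with equality if $r$ is not admissible. The admissible ranks below $32$ are $8,12,20,24$. For these, $l(r,r+2)\ge4$ by \cite{Wes96,BFM} (or Remark \ref{small}) and Theorem \ref{main}. A space of dimension $5$ would give a rank $2$ bundle on $\PP^4$ with $c_1=0$ and $c_2=2,4,10,14$ respectively. None of these values satisfies Schwarzenberger's condition $c_2(c_2+1)\equiv0\bmod12$, see \cite[Chapter I, \S6]{OSS}.
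\end{proof}

Let $\mathcal M_r$ be the variety of skew-symmetric matrices of linear forms in $4$ variables, of size $r+2=2N$ and constant rank $r$. The group $\GL(2N)\times\GL(4)$ acts on it by changes of bases.

\begin{cor}\label{moduli}
Every orbit has codimension at least $61$ in $\mathcal M_{20}$, and at least $49$ in $\mathcal M_{24}$. In particular there are continuous families of inequivalent examples in both sizes.
\end{cor}

\begin{proof}
Both varieties are non-empty by Theorem \ref{main}. In the affine space of dimension $4\binom{2N}2$ of all skew-symmetric matrices of linear forms, $\mathcal M_r$ is open in the zero set of the $\binom{N+3}3$ coefficients of the Pfaffian. A one-dimensional group of scalars acts trivially, so the orbits have dimension at most $4N^2+15$. Their codimension is therefore at least:
\begin{equation}\label{count}
4N^2-4N-15-\binom{N+3}3,
\end{equation}
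which is $61$ for $N=11$ and $49$ for $N=13$.
\end{proof}

The bundles $E$ attached to these matrices have $c_2(E)=10$ and $c_2(E)=14$. They carry a class $\beta\in\HH^2(S^2E(-N))$ satisfying the conditions of Theorem \ref{criterion}, although $\chi(S^2E(-N))$ equals $0$ and $-44$ respectively.

\begin{rem}\label{open}
A complete answer would decide, for every admissible $r$, whether $\mathcal M_r$ is empty. We have not obtained it. The first undecided case is $r=32$, that is $N=17$. There the number \eqref{count} is $-67$, and it stays negative for larger $N$. The band matrices meet a similar difficulty. The identity $\cP_N=0$ is preserved by two independent rescalings of the coefficients, so it involves $N-3$ essential unknowns. For $N=11,13,17$ these are $8,10,14$ in number, against $7,9,15$ equations. Thus for $N=17$ the system is overdetermined, and the argument based on Lemma \ref{krull} does not apply. These counts do not prove that $\mathcal M_r$ is empty for any admissible $r$.
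\end{rem}

\end{document}
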